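\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tuples}{V^{\underline{k-1}}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Packing cycle factors in hypergraphs one at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joos, K\"uhn, and Sch\"ulke proved that an almost vertex-regular $k$-uniform
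hypergraph in which any two $(k-1)$-sets have linearly many common neighbours
can be approximately decomposed into any prescribed cycle factors of large
girth. Their theorem yields asymptotically optimal packings of tight Hamilton
cycles in hypergraphs with minimum $(k-1)$-degree at least $(1/2+o(1))n$.

We give a short proof of this theorem in its full generality. Each factor is
embedded by a random greedy process followed by one round of swaps. The only
result quoted in the proof is Azuma's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The study of edge-disjoint Hamilton cycles goes back to Walecki, who decomposed
every complete graph of odd order into such cycles. For graphs whose minimum
degree is slightly above Dirac's bound, Ferber, Krivelevich, and
Sudakov~\cite{FKS} showed that the largest number of edge-disjoint Hamilton
cycles is asymptotically half the degree of a densest even-regular spanning
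subgraph. For hypergraphs, the analogue of Dirac's theorem is due to R\"odl,
Ruci\'nski, and Szemer\'edi~\cite{RRS}, and the analogue of the packing result
is due to Joos, K\"uhn, and Sch\"ulke~\cite{JKS}. Here we give a short proof of
the main theorem of~\cite{JKS}.

We need a few definitions. Let $k\geq 2$ and let $H$ be a $k$-uniform
hypergraph, or \emph{$k$-graph}, on $n$ vertices. A \emph{(tight) cycle} has
cyclically ordered vertices, and its edges are the sets of $k$ consecutive
vertices. A \emph{cycle factor} is a vertex-disjoint union of cycles with $n$
vertices in total, and its \emph{girth} is the least number of vertices in one
of these cycles. For a $(k-1)$-set $\bx$, let $N_H(\bx)$ consist of the
vertices that extend $\bx$ to an edge, and put
$N_H(\bx,\by)=N_H(\bx)\cap N_H(\by)$. Then $H$ is \emph{$\eta$-intersecting} if
$|N_H(\bx,\by)|\geq\eta n$ for all $(k-1)$-sets $\bx$ and $\by$, equal or not.
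It is \emph{$\rho$-almost $r$-regular} if every vertex lies in $(1\pm\rho)r$
edges; we omit $r$ when its value is irrelevant.

\begin{theorem}[{\cite[Theorem 1.3]{JKS}}]\label{thm:main}
Given $k\geq 2$ and $\eta,\eps>0$, there are $L,n_0,\rho>0$ with the following
property. If $H$ is an $\eta$-intersecting $\rho$-almost $r$-regular $k$-graph
on $n\geq n_0$ vertices and $C_1,\dots,C_s$ are cycle factors of girth at least
$L$ with $s\leq(1-\eps)r/k$, then $H$ contains edge-disjoint copies of
$C_1,\dots,C_s$.
\end{theorem}

The proof in~\cite{JKS} builds all factors simultaneously. It rounds a
fractional cycle decomposition~\cite{JK} with a theorem on pseudorandom
hypergraph matchings~\cite{EGJ}, and then completes the resulting path systems
inside a reserved subgraph by means of a reservoir, a second path covering, and
absorbing paths. We use none of these steps. Instead, we deduce
Theorem~\ref{thm:main} in half a page from a statement about a single factor.

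\begin{prop}\label{prop:one}
Suppose $1/n\ll\rho\ll1/L\ll\eta,1/k$. Let $H$ be an $\eta$-intersecting
$\rho$-almost regular $k$-graph on $n$ vertices and let $C$ be a cycle factor of
girth at least $L$. Then there is a random copy $C'$ of $C$ in $H$ such that
$\pr[e\in E(C')]\leq 4n/e(H)$ for all $e\in E(H)$.
\end{prop}

Several ideas in our argument come from earlier work. Random walks are used to
build tight cycles in~\cite{GGJKO} and~\cite{JKS}, and the latter also relies
on random constructions that use each edge with small probability. Our analysis
of the greedy process is in the spirit of Allen, B\"ottcher, Hladk\'y, and
Piguet~\cite{ABHP}, who pack degenerate graphs one after another. Hamilton
cycles in pseudorandom graphs are packed one at a time in~\cite{DKLMPS}. The
swaps adapt the switching technique of B\"ottcher, Montgomery, Parczyk, and
Person~\cite{BMPP}, and similar exchanges occur in the absorbers
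of~\cite{RRRSS}. Lemma~\ref{lem:connect} is a known connecting
lemma~\cite{RRS,JK}; its convexity step is borrowed from Reiher's proof,
presented in~\cite{JK}. Lemma~\ref{lem:spread} is a form of vertex spread
(see~\cite{KMP}), and the potential in Section~\ref{sec:main} is a pessimistic
estimator in the sense of Raghavan~\cite{Rag}.

Exact decompositions into Hamilton cycles and cycle factors have recently been
obtained for complete and nearly complete $k$-graphs~\cite{Bah,FL,LPS}. These
results need much denser hosts than Theorem~\ref{thm:main} does.

Proposition~\ref{prop:one} is proved in
Sections~\ref{sec:paths}--\ref{sec:cycles} and Theorem~\ref{thm:main} in
Section~\ref{sec:main}.

\section{Proof sketch of Theorem~\ref{thm:main}}

The argument has three stages. In the first, we cut a cycle factor $C$ into
long \emph{segments} of bounded length, separated by short \emph{gaps}. We map
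each segment to a random path among the unused vertices, starting at a
uniformly random ordered edge. The uniform distribution on ordered edges is
stationary for the simple random walk in any $k$-graph. Hence the process uses
edges almost uniformly and, as $H$ is almost regular, vertices too. The
remaining vertices of $H$ are placed in the gaps at random. This gives a
bijection $V(C)\to V(H)$ that is an embedding except at the gaps.

In the second stage, we repair each gap by swapping its vertices with some
vertices of a segment. Suitable vertices need not be prepared, as a random path
contains them at a positive rate. Swaps do not change any cycle length. Since
there are few gaps, they also hardly affect the probability that an edge is
used. This proves Proposition~\ref{prop:one}.

In the third stage, we remove the factors one by one. Each removal lowers all
degrees by exactly $k$, so almost regularity persists. Because the constant $4$
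in Proposition~\ref{prop:one} does not depend on $\eta$, common neighbourhoods
shrink only by a bounded factor during the whole procedure. Thus the
proposition remains applicable until the end.

\section{Preliminaries}

\subsection{Notation}
We put $[n]=\{1,\dots,n\}$ and write $e(H)$ for the number of edges and
$d_H(v)$ for the degree of a vertex. Constants in a hierarchy such as
$\alpha\ll\beta\ll\gamma$ are chosen from right to left, each sufficiently
small in terms of those to its right. The set of $(k-1)$-tuples of distinct
elements of $V$ is $\tuples$; inside $N_H(\cdot)$, a tuple stands for the set
of its entries. Juxtaposition of sequences means concatenation.

A \emph{window} of a sequence consists of $k$ consecutive entries. A sequence
of vertices is a \emph{walk} if each window forms an edge, and a walk without
repeated vertices is a \emph{path}. Throughout, we set
\[
\ell=k(k+1),\qquad h=\ell+2k-1,\qquad b=\ell h.
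\]

\subsection{Concentration}
We use Azuma's inequality in the following form (see, for instance,
\cite[Section 2.4]{JLR}).

\begin{lemma}\label{lem:azuma}
If $X_0,\dots,X_m$ is a supermartingale with $|X_i-X_{i-1}|\leq c$ for all
$i\in[m]$, then $\pr[X_m\geq X_0+\mu]\leq\exp(-\mu^2/(2c^2m))$ for all $\mu>0$.
\end{lemma}

\subsection{Connecting walks}

\begin{lemma}\label{lem:connect}
Suppose $\gamma\ll\eta,1/k$. Let $H$ be an $\eta$-intersecting $k$-graph on an
$n$-set $V$ and let $\bx,\by\in\tuples$. Then $\bx\bu\by$ is a walk for at
least $\gamma n^\ell$ sequences $\bu\in V^\ell$.
\end{lemma}

\begin{proof}
Write $\bx=x_1\dots x_{k-1}$. Choose $a_k,\dots,a_1$ in this order so that
$a_1\dots a_k\by$ is a walk. Then, for $i=1,\dots,k$, choose
\[
z_i\in N_H(x_i\dots x_{k-1}z_1\dots z_{i-1})\cap
N_H(z_1\dots z_{i-1}a_{i+1}\dots a_k).
\]
Each of the two tuples is $\bx$ or lies in an edge found earlier, so it has
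distinct entries. Hence there are at least $\eta n$ options for each of the
$2k$ vertices. For $0\leq i\leq k$, the sequence
$\bc_i=z_1\dots z_ia_{i+1}\dots a_k$ forms an edge. As $\bc_i$ and $\bc_{i-1}$
agree outside their $i$-th entries, every window of $\bc_i\bc_{i-1}$ forms one
of these two edges. Therefore $\bx\bc_k\dots\bc_0\by$ is a walk.

Now view $\bc_k\dots\bc_0$ as a word of length $\ell$ in $2k$ variables. Define
the \emph{density} of a word as the probability that it forms a walk when put
between $\bx$ and $\by$, where the variables are independent uniformly random
vertices. Our word has density at least $\eta^{2k}$. Each variable occurs at
most $k$ times, and never twice in one window.

Pick a variable and replace its occurrences by distinct new variables. Given
the values of all other variables, let $Z$ be the set of values of the old
variable that yield a walk. The new word yields a walk whenever all new
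variables lie in $Z$, because no window contains two of them. So its density is
at least $\ex[(|Z|/n)^k]\geq(\ex|Z|/n)^k$, the $k$-th power of the old density.
After doing this for each of the $2k$ original variables, we have a word of
$\ell$ distinct variables with density at least $(\eta^{2k})^{k^{2k}}\geq\gamma$.
\end{proof}

\section{A random path covering}\label{sec:paths}

In Sections~\ref{sec:paths}--\ref{sec:cycles}, we fix $H$ and $C$ as in
Proposition~\ref{prop:one}, write $V=V(H)$ and $N=N_H$, and choose further
constants with
\[
1/n\ll\rho\ll1/M\ll1/L\ll\beta\ll\alpha\ll\eta,1/k.
\]
Constants hidden by $O(\cdot)$ depend only on $k$, $\eta$, and $L$, and in
particular not on $M$ or $\rho$.

\subsection{The process}
Orient the cycles of $C$ and partition them into arcs that have between $L$ and
$2L$ vertices each. The last $\ell$ vertices of an arc form a \emph{gap} and
the others form a \emph{segment}. Let $S_1,\dots,S_m$ be the segments and put
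$n_i=n-|S_1|-\dots-|S_i|$. Then $n/(2L)\leq m\leq n/L$ and
$n_i\geq\ell m\geq n/L$.

We construct a random bijection $\phi\colon V(C)\to V$ in $m+1$ rounds. Let
$U_i$ be the set of vertices of $H$ that are unused after round $i$, so
$U_0=V$ and $|U_i|=n_i$ for $i\leq m$.
\begin{itemize}
\item In round $i\in[m]$, map the first $k$ vertices of $S_i$ to a uniformly
random ordered edge of $H[U_{i-1}]$. Map each further vertex of $S_i$ in turn
to a uniformly random unused neighbour of the preceding $k-1$ images.
\item In round $m+1$, map the vertices in gaps to $U_m$ by a uniformly random
bijection.
\end{itemize}
The process stops if a choice is impossible. For $0\leq i\leq m$, let
\[
\delta_i=\rho(1+M/n)^i\qquad\text{and}\qquad q_i=\exp(\delta_i/4)\,n_i/n.
\]
Note that $\rho\leq\delta_i\leq\rho\exp(M)\leq1/M$, that $q_0\geq1$ and
$q_i\geq1/L$, and that
\begin{equation}\label{eq:ratio}
\frac{q_i}{q_{i-1}}
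=\frac{n_i}{n_{i-1}}\exp\Bigl(\frac{M\delta_{i-1}}{4n}\Bigr)=1\pm O(1/n).
\end{equation}
Call $U_i$ \emph{typical} if, for all $(k-1)$-sets $\bx,\by\subseteq V$,
\[
\frac{|N(\bx,\by)\cap U_i|}{n_i}=\frac{|N(\bx,\by)|}{n}\pm\delta_i.
\]
Let $\cT_i$ be the event that the first $i$ rounds are completed and
$U_0,\dots,U_i$ are typical, and let $\cT=\cT_m$.

\subsection{One round}

\begin{lemma}\label{lem:round}
Let $i\in[m]$ and condition on any outcome of the first $i-1$ rounds for which
$\cT_{i-1}$ occurs. Then round $i$ is completed and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:vertices} Any $j$ given vertices of $S_i$ receive given images
with probability at most $(2/(\eta n_{i-1}))^j$.
\item\label{it:edge} If $f\in E(C)$ lies in $S_i$ and $e\in E(H)$, then
$\pr[\phi(f)=e]\leq\frac32(n/n_{i-1})^k/e(H)$.
\item\label{it:survive} If $A\subseteq U_{i-1}$ and $|A|\leq k$, then
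$\pr[A\subseteq U_i]\leq(q_i/q_{i-1})^{|A|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U_{i-1}$, $\delta=\delta_{i-1}$, and $t=|S_i|\leq 2L$. Every
$(k-1)$-set has at least $(\eta-\delta)|U|$ neighbours in $U$. So the first
edge is chosen from at least $\eta|U|^k/2$ ordered edges, and each later vertex
from at least $\eta|U|/2$ vertices. This shows that the round is completed and
gives~\ref{it:vertices}.

Next we estimate degrees. A vertex $v\in U$ forms an edge with $k-1$
independent uniformly random vertices of $U$ with probability
$(k-1)!\,d_{H[U]}(v)/|U|^{k-1}$. Replace these vertices one by one by uniformly
random vertices of $V$. Conditioning on the other $k-2$ vertices and using
typicality, we see that each replacement changes the probability by at most
$\delta$. The final probability is $(k-1)!\,d_H(v)/n^{k-1}\geq\eta/2$. Thus
$d_{H[U]}(v)=(1\pm O(\delta))(|U|/n)^{k-1}d_H(v)$. As $H$ is $\rho$-almost
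regular and $\rho\leq\delta$, we obtain
\begin{equation}\label{eq:degrees}
e(H[U])=(1\pm O(\delta))\Bigl(\frac{|U|}{n}\Bigr)^ke(H)
\qquad\text{and}\qquad
\frac{d_{H[U]}(v)}{k\,e(H[U])}=\frac{1\pm O(\delta)}{|U|}.
\end{equation}

Let $W=\phi(S_i)$, and let $W'$ be the random walk with $t$ entries in $H[U]$
that follows the same rule but may revisit vertices. At each step, the two
rules differ by at most $t$ options. Hence every path $P$ with $t$ vertices in
$H[U]$ satisfies
\begin{equation}\label{eq:compare}
\pr[W'=P]\leq\pr[W=P]\leq(1+O(1/n))\,\pr[W'=P].
\end{equation}
Every window of $W'$ is a uniformly random ordered edge of $H[U]$. Indeed, if
this holds for one window, then the next equals a given ordered edge $\bx v$
with probability
\[
\sum_{u\in N(\bx)\cap U}\frac1{k!\,e(H[U])}\cdot\frac1{|N(\bx)\cap U|}
=\frac1{k!\,e(H[U])}.
\]
Together with~\eqref{eq:degrees} and~\eqref{eq:compare}, this
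gives~\ref{it:edge}.

For~\ref{it:survive}, let $A\neq\emptyset$. By~\eqref{eq:degrees}, the expected
number of entries of $W'$ in $A$ is $(1\pm O(\delta))t|A|/|U|$. Only
$O(n^{t-2})$ sequences in $V^t$ have an entry in $A$ and also a repeated vertex
or a second entry in $A$. Each is taken by $W'$ with probability $O(n^{-t})$,
so these sequences contribute $O(n^{-2})$ to the expectation.
By~\eqref{eq:compare} and $1/n\leq\delta$, we get
\[
\pr[W\text{ meets }A]\geq\pr[W'\text{ is a path that meets }A]\geq\theta|A|,
\qquad\text{where }\theta=(1-O(\delta))\frac{t}{|U|}.
\]
Hence $\pr[A\subseteq U_i]\leq1-\theta|A|\leq(1-\theta)^{|A|}$. Finally,
$1-\theta=(1+O(\delta/n))\,n_i/n_{i-1}\leq q_i/q_{i-1}$ by~\eqref{eq:ratio} and
the choice of $M$.
\end{proof}

\subsection{All rounds}

\begin{lemma}\label{lem:typical}
We have $\pr[\cT]\geq7/8$.
\end{lemma}

\begin{proof}
Let $Z$ be one of the sets $N(\bx,\by)$ or $V\setminus N(\bx,\by)$. Put
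$X_0=|Z|/q_0$. For $i\in[m]$, put $X_i=|Z\cap U_i|/q_i$ if $\cT_{i-1}$ occurs
and $X_i=X_{i-1}$ otherwise. This is a supermartingale by
Lemma~\ref{lem:round}\ref{it:survive} with $|A|=1$, and its increments are
$O(1)$ in absolute value by~\eqref{eq:ratio}. By Lemma~\ref{lem:azuma} and a
union bound, with probability at least $7/8$ we have $X_i\leq|Z|+n^{2/3}$ for
all $i$ and $Z$. In this case, $\cT_{i-1}$ implies
\[
\frac{|Z\cap U_i|}{n_i}
\leq\exp(\delta_i/4)\Bigl(\frac{|Z|}{n}+n^{-1/3}\Bigr)
\leq\frac{|Z|}{n}+\delta_i
\]
for all $Z$. As complements are included, $U_i$ is typical. Since $\cT_0$
always occurs, $\cT$ follows by induction.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $e=\{v_1,\dots,v_k\}\in E(H)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:good} If $f\in E(C)$ lies in a segment, then
$\pr[\cT\text{ and }\phi(f)=e]\leq2/e(H)$.
\item\label{it:any} If $p_1,\dots,p_k\in V(C)$ are distinct, then
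$\pr[\cT\text{ and }\phi(p_j)=v_j\text{ for all }j]\leq(3/(\eta n))^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f\subseteq S_i$. Applying Lemma~\ref{lem:round}\ref{it:survive} to the
first $i-1$ rounds gives
$\pr[\cT_{i-1}\text{ and }e\subseteq U_{i-1}]\leq q_{i-1}^k$. By
Lemma~\ref{lem:round}\ref{it:edge}, the probability in~\ref{it:good} is
therefore at most $\frac32(q_{i-1}n/n_{i-1})^k/e(H)\leq2/e(H)$.

For~\ref{it:any}, let $p_j$ be mapped in round $i_j$ and put
$A_i=\{v_j\colon i_j>i\}$. Set $\cT_{m+1}=\cT$. Let $\cE_i$ be the event that
$\cT_i$ occurs, $A_i\subseteq U_i$, and $\phi(p_j)=v_j$ whenever $i_j\leq i$.
These events are nested, and we have to bound $\pr[\cE_{m+1}]$.

If round $i$ maps exactly $a\geq1$ of the vertices $p_j$, we use
$\pr[\cE_i\mid\cE_{i-1}]\leq(2/(\eta n_{i-1}))^a$. This is
Lemma~\ref{lem:round}\ref{it:vertices} for $i\leq m$, and it is clear for
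$i=m+1$. In all other rounds $i\leq m$, we use
$\pr[\cE_i\mid\cE_{i-1}]\leq(q_i/q_{i-1})^{|A_i|}$. Now
\[
\prod_{i\in[m]}\Bigl(\frac{q_i}{q_{i-1}}\Bigr)^{|A_i|}
=\prod_{j\in[k]}\frac{q_{i_j-1}}{q_0},
\]
and omitting at most $k$ factors on the left changes the product by a factor
$1\pm O(1/n)$, by~\eqref{eq:ratio}. Consequently,
\[
\pr[\cE_{m+1}]\leq(1+O(1/n))\prod_{j\in[k]}\frac{2q_{i_j-1}}{\eta n_{i_j-1}}
\leq\Bigl(\frac3{\eta n}\Bigr)^k.\qedhere
\]
\end{proof}

\section{Ingredients for switching}

The \emph{pivots} of a sequence of length $b=\ell h$ are its entries in the
positions $jh-k+1$ with $j\in[\ell]$. Each pivot has at least $k-1$ entries on
either side. Let $\bx,\by\in\tuples$ and $\bv\in V^\ell$. A walk $\bw\in V^b$
with pivots $\bu=u_1\dots u_\ell$ is an \emph{$(\bx,\bv,\by)$-switcher} if
\begin{itemize}
\item $\bx\bu\by$ is a walk, and
\item replacing the pivots of $\bw$ by the entries of $\bv$, in order, yields a
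walk.
\end{itemize}

\begin{lemma}\label{lem:switcher}
For all $\bx,\by,\bz\in\tuples$ and $\bv=v_1\dots v_\ell\in V^\ell$, there are
at least $\alpha n^b$ $(\bx,\bv,\by)$-switchers $\bw$ such that $\bz\bw$ is a
walk.
\end{lemma}

\begin{proof}
Let $\alpha\ll\gamma\ll\eta,1/k$. Choose $\bu$ such that $\bx\bu\by$ is a walk
by Lemma~\ref{lem:connect}. For each $j\in[\ell]$, choose a walk
\[
R_j=a_1\dots a_{k-1}\,u_j\,a_k\dots a_{2k-2}
\]
that remains a walk when its middle entry is replaced by $v_j$. To do so, pick
distinct $a_1,\dots,a_{k-2}\notin\{u_j,v_j\}$ and then, for
$i=k-1,\dots,2k-2$, pick
\[
a_i\in N(a_{i-k+2}\dots a_{i-1}u_j)\cap N(a_{i-k+2}\dots a_{i-1}v_j).
\]
There are at least $\eta n$ options for each $a_i$. Finally, use
Lemma~\ref{lem:connect} to choose $Q_1,\dots,Q_\ell\in V^\ell$ such that
$\bz Q_1R_1\dots Q_\ell R_\ell$ is a walk. Then $\bw=Q_1R_1\dots Q_\ell R_\ell$
is a switcher with pivots $\bu$. Different choices give different sequences, so
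we obtain at least $\gamma^{\ell+1}\eta^{(2k-2)\ell}n^b\geq\alpha n^b$ of them.
\end{proof}

In each segment, skip the first $k$ vertices and cut the rest into as many
disjoint intervals of $b$ vertices as possible. The first $\lceil\beta n\rceil$
of all these intervals, in the order of the process, are called \emph{blocks}.
The intervals cover at least two thirds of every segment, so all blocks are
mapped before $2b\beta n$ vertices are used. As $2b\beta<\eta$, the process
cannot stop before then. Let $\cB$ be the event that, for all
$\bx,\by\in\tuples$ and $\bv\in V^\ell$, at least $\alpha\beta n/4$ blocks are
mapped to $(\bx,\bv,\by)$-switchers.

\begin{lemma}\label{lem:blocks}
We have $\pr[\cB]\geq7/8$.
\end{lemma}

\begin{proof}
Fix $\bx,\bv,\by$, and let $I_j$ indicate that the $j$-th block is mapped to an
$(\bx,\bv,\by)$-switcher. Condition on the process up to the start of this
block, and let $\bz$ consist of the last $k-1$ images. Among the switchers from
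Lemma~\ref{lem:switcher}, at most $2b^2\beta n^b+b^2n^{b-1}\leq\alpha n^b/2$
contain a used or a repeated vertex. Each of the others becomes the image of
the block with probability at least $n^{-b}$. So $I_j=1$ with conditional
probability at least $\alpha/2$, and the partial sums of
$\sum_j(\alpha/2-I_j)$ form a supermartingale. By Lemma~\ref{lem:azuma}, we
have $\sum_jI_j<\alpha\beta n/4$ with probability at most
$\exp(-\alpha^2\beta n/32)$. A union bound over the at most $n^{2k+\ell}$
triples completes the proof.
\end{proof}

\section{From paths to cycles}\label{sec:cycles}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
By Lemmas~\ref{lem:typical} and~\ref{lem:blocks}, we have
$\pr[\cT\cap\cB]\geq3/4$. Suppose that $\cT\cap\cB$ occurs. For a gap $G$, let
$G^+$ be the arc formed by $G$ and the $k-1$ vertices on either side of it, and
write $\phi(G^+)=\bx\bv\by$ with $\bv=\phi(G)$. Note that $G^+$ contains no
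pivot of a block and no vertex of another gap. A block $B$ \emph{fits} $G$ if
$\phi(B)$ is an $(\bx,\bv,\by)$-switcher.

Go through the gaps and assign to each a block chosen uniformly at random from
those that fit it and have not yet been assigned. There are
$m\leq n/L\leq\alpha\beta n/8$ gaps, so at least $\alpha\beta n/8$ blocks are
always available. Hence, for every gap $G$ and block $B$,
\begin{equation}\label{eq:assign}
\pr[B\text{ is assigned to }G\mid\phi]\leq\frac8{\alpha\beta n}.
\end{equation}
For each gap and each $j\in[\ell]$, swap the images of the $j$-th vertex of the
gap and the $j$-th pivot of its block. These swaps are disjoint. Call the
resulting bijection $\psi\colon V(C)\to V$.

Consider an edge $f$ of $C$. If $f$ meets a gap $G$, then $f\subseteq G^+$, and
$\psi(G^+)$ is a walk by the first property of a switcher. If $f$ contains a
pivot of an assigned block $B$, then $f\subseteq B$, and $\psi(B)$ is a walk by
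the second property. Otherwise, $f$ lies in a segment and
$\psi(f)=\phi(f)\in E(H)$. Thus $C'=\psi(C)$ is a copy of $C$ in $H$.

Now fix $e=\{v_1,\dots,v_k\}\in E(H)$. If $e\in E(C')$, then one of the
following holds.
\begin{itemize}
\item We have $e=\phi(f)$ for one of the at most $n$ edges $f$ of $C$ that lie
in a segment.
\item Some block $B$ is assigned to some gap $G$, and there are distinct
$p_1,\dots,p_k\in G^+\cup B$ with $\phi(p_j)=v_j$ for all $j$.
\end{itemize}
There are at most $n^2/L$ pairs $(G,B)$, and $|G^+\cup B|\leq2b$ for each of
them. So Lemma~\ref{lem:spread} and~\eqref{eq:assign} give
\[
\pr[\cT\cap\cB\text{ and }e\in E(C')]
\leq\frac{2n}{e(H)}
+\frac{n^2}{L}\cdot(2b)^k\cdot\Bigl(\frac3{\eta n}\Bigr)^k
\cdot\frac8{\alpha\beta n}
\leq\frac{2n}{e(H)}+\frac1{n^{k-1}}\leq\frac{3n}{e(H)},
\]
where we used $1/L\ll\alpha,\beta,\eta,1/k$. Conditioned on $\cT\cap\cB$, the
copy $C'$ is as required.
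\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Let $\eta'=\eta\exp(-2k-32/\eps)$ and suppose
$1/n\ll\rho\ll1/L\ll\eta',\eps,1/k$. Put $\lambda=\ln n$ and $p=8k/(\eps r)$.
For a spanning subgraph $F$ of $H$, define
\[
\Phi(F)=\sum_{\bx,\by}\Bigl(\frac{\eta n}{|N_F(\bx,\by)|}\Bigr)^{\lambda},
\]
where the sum is over all pairs of $(k-1)$-sets and $\Phi(F)=\infty$ if a
denominator vanishes. We construct $H=H_0\supseteq\dots\supseteq H_s$ such that
$H_i$ arises from $H_{i-1}$ by deleting the edges of a copy of $C_i$ and
\begin{equation}\label{eq:potential}
\Phi(H_i)\leq\exp\bigl(\lambda(2k+4pi)\bigr).
\end{equation}
This holds for $i=0$, since $\Phi(H)\leq n^{2k}$. Suppose $H_i$ has been found
for some $i<s$.

As $4pi\leq32/\eps$, every summand of $\Phi(H_i)$ is at most
$(\eta/\eta')^\lambda$. So $H_i$ is $\eta'$-intersecting. Every vertex has
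degree $r-ki\pm\rho r$ in $H_i$, and $r-ki\geq\eps r$. So $H_i$ is
$(\rho/\eps)$-almost regular and $e(H_i)\geq\eps rn/(2k)$. By
Proposition~\ref{prop:one}, there is a random copy $C'$ of $C_{i+1}$ in $H_i$
that contains each edge with probability at most $p$.

Fix $\bx$ and $\by$. Let $X=|N_{H_i}(\bx,\by)|\geq\eta'n$, and let $D$ be the
amount by which this number drops when the edges of $C'$ are deleted. A common
neighbour $v$ is lost only if $\bx\cup\{v\}$ or $\by\cup\{v\}$ is an edge of
$C'$. Thus $\ex D\leq2pX$, and $D\leq2k$ because all vertices of $C'$ have
degree $k$. In particular, $\lambda D/X\leq1/2$. The summand for $\bx,\by$ is
multiplied by
\[
(1-D/X)^{-\lambda}\leq(1-\lambda D/X)^{-1}\leq1+2\lambda D/X,
\]
and the right-hand side has expectation at most $1+4\lambda p$. Hence
$\ex\,\Phi(H_i-C')\leq\exp(4\lambda p)\,\Phi(H_i)$. For some outcome of $C'$,
the $k$-graph $H_{i+1}=H_i-C'$ therefore satisfies~\eqref{eq:potential}. The
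$s$ deleted copies are edge-disjoint, which proves the theorem.
\end{proof}

\section{Concluding remarks}

The copy of $C_i$ is chosen without reference to $C_{i+1},\dots,C_s$. Thus
Theorem~\ref{thm:main} remains true if an adversary reveals the factors one at
a time. The proof also shows that the unused edges form an
$\eta'$-intersecting $k$-graph.

For completeness, we recall how Joos, K\"uhn, and Sch\"ulke derive their
minimum degree result from Theorem~\ref{thm:main}. Let $\reg_k(H)$ be the
largest multiple of $k$ that is the degree of a vertex-regular spanning
subgraph of $H$.

\begin{cor}[{\cite[Theorem 1.2]{JKS}}]
Suppose $1/n\ll1/L\ll\eps,1/k$. If every $(k-1)$-set in a $k$-graph $H$ on $n$
vertices has at least $(1/2+\eps)n$ neighbours, then $H$ contains edge-disjoint
copies of any $\lfloor(1-\eps)\reg_k(H)/k\rfloor$ cycle factors of girth at
least $L$.
\end{cor}

\begin{proof}
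By~\cite[Lemma 4.2]{GGJKO}, there are $c=c(k,\eps)>0$ and
$\omega\colon E(H)\to[c,1]$ such that $\sum_{e\ni v}\omega(e)$ is the same for
all vertices $v$. Let $F$ be a $\reg_k(H)$-regular spanning subgraph. Keep each
edge $e$ of $H$ independently with probability
$(1-\eps/2)\mathbf{1}_{e\in E(F)}+\eps\omega(e)/2$. All vertices then have the
same expected degree $r=\Omega(n^{k-1})$, and $r\geq(1-\eps/2)\reg_k(H)$. As
$H$ is $2\eps$-intersecting, Chernoff's inequality shows that with high
probability the kept edges form a $(c^2\eps^3/4)$-intersecting $o(1)$-almost
$r$-regular $k$-graph. Apply Theorem~\ref{thm:main} to it with $\eps/2$ in
place of $\eps$.
\end{proof}

\end{document}
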